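# Sharp determining wavenumbers for the 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Dai constructed a time-dependent determining wavenumber for the 3D Navier–Stokes equations and compared its average with Kolmogorov's wavenumber $\kappa_d$, where $d$ is the intermittency dimension. We prove the bound
$$C\big(1+\kappa_d\min\{(3-d)^{-1},\log(2+\kappa_d)\}^{1/4}\big)$$
for a single wavenumber and all $d\in[0,3]$, with $C$ absolute. For $d\ge1$ we show that a *time-independent* wavenumber of this size determines a solution among all Leray–Hopf solutions. We construct steady states showing that the bound is optimal for $1\le d<3$, uniformly in $d$ and including the logarithm. For $d<1$ we show that, with a time-dependent force, there may be no finite set of determining modes.

## 1. Results

### 1.1 Setting

We consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0$$
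on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ with normalized measure. Other viscosities and periods follow by scaling. Velocities and forces have zero mean, and $f\in L^2_{\rm loc}H^{-1}$.

A *weak solution* is a distributional solution in $C_{\rm w}L^2\cap L^2_{\rm loc}H^1$. It is *Leray–Hopf* if it satisfies the energy inequality from almost every time. The complete Leray–Hopf solutions bounded in $L^2$ form the global or pullback attractor.

We write $\|w\|_{H^s}=\||\nabla|^sw\|_2$. The operator $P_\lambda$ projects onto the modes $|k|<\lambda$, and $\mathbb P$ is the Leray projection. The constants $c$, $C$ and those implied by $\lesssim$ and $\simeq$ are absolute. In particular, they do not depend on $d$.

Fix a smooth even $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac34,\frac34]$ and to $0$ outside $(-1,1)$. For $q\ge0$, the block $u_q$ is given by the multiplier $\chi(2^{-q-1}|k|)-\chi(2^{-q}|k|)$. Put $u_{\le Q}=\sum_{0\le q\le Q}u_q$ and
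$$E_d(u)=\sum_q2^{q(d-1)}\|u_q\|_\infty^2,\qquad D(u)=\sum_q4^q\|u_q\|_2^2\simeq\|\nabla u\|_2^2 .$$

Let $\langle\cdot\rangle$ be the average over a given time window. Let $C_B\ge1$ be the constant in Bernstein's inequality $\|u_q\|_\infty^2\le C_B8^q\|u_q\|_2^2$. The *intermittency dimension* of [CD] is the largest $d\in[0,3]$ for which
$$\langle E_d(u)\rangle\le C_B^{3-d}\langle D(u)\rangle. \tag{$I_d$}$$
Thus $(I_d)$ says that the dimension is at least $d$, and $(I_0)$ always holds. Define Kolmogorov's wavenumber and a corrected version of it by
$$\kappa_d=\langle\|\nabla u\|_2^2\rangle^{\frac1{d+1}},\qquad K_d=1+\kappa_d\min\Big\{\frac1{3-d},\ \log(2+\kappa_d)\Big\}^{1/4},$$
with $1/0=\infty$.

### 1.2 Previous results

Determining modes go back to Foias and Prodi [FP]. In three dimensions, finitely many modes are known to be determining under additional assumptions, such as a uniform $H^1$ bound [CFMT], an averaged bound on $\|\nabla u\|_\infty$ [HT], or conditions on the observed data [BP].

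The following three papers construct time-dependent wavenumbers $\Lambda_u(t)$. Two solutions that agree below $\max\{\Lambda_u,\Lambda_v\}$ converge to each other, or coincide if they lie on the attractor.

* Cheskidov, Dai and Kavlie [CDK] obtain $\langle\Lambda_u\rangle\lesssim1+\kappa_0$, with a power loss for $d>0$. They note that the existence of finitely many determining modes is unknown in 3D.
* Cheskidov and Dai [CD] fix $\delta>0$ and obtain $\langle\Lambda_u\rangle\lesssim1+C_{\delta,d}\kappa_d$ for $\delta\le d<3$, with a logarithmic correction at $d=3$. Their wavenumber depends on $\delta$, and the constant blows up as $\delta\to0$ or $d\to3$.
* Cheskidov and Peng [CP] give the strongest result I know. Using an $L^r$ variant of the dimension, they state the bound $\langle\Lambda_u\rangle\lesssim1+\kappa_d\min\{\log^2\kappa_d,d^{-2}\}$ for all $d$, with no loss when $d\le1/\log\kappa_d$. The remark in Section 1.3 concerns the endpoint $d=3$.

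A time-independent wavenumber of the physically predicted size was obtained in 2D in [CD2]. That paper points out that no such bound is available in 3D.

### 1.3 New results

For a large absolute constant $C_0$, define
$$\Lambda(u)=1+C_0\inf_{Q\ge-1}\Big(\|\nabla u_{\le Q}\|_\infty^{1/2}+\sum_{q>Q}2^{-q}\|u_q\|_\infty^2\Big).$$

**Theorem A (all dimensions).** Let $u,v$ be weak solutions with the same force. Put $w=u-v$ and $\lambda(t)=\max\{\Lambda(u(t)),\Lambda(v(t))\}$. If $P_{\lambda(t)}w(t)=0$ for almost every $t$, then
$$\|w(t)\|_{H^{-1/2}}^2\le\|w(s)\|_{H^{-1/2}}^2\exp\Big(-\int_s^t\lambda^2\Big),\qquad s\le t .$$
In particular, two such solutions that are bounded in $L^2$ on $(-\infty,0]$ coincide there. Moreover, whenever $u$ satisfies $(I_d)$ with $d\in[0,3]$,
$$\langle\Lambda(u)\rangle\le CK_d .$$

This removes the parameter $\delta$ of [CD] and the loss $\min\{\log^2\kappa_d,d^{-2}\}$ of [CP].

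For the next result, fix $T>0$ and use the windows $[jT,(j+1)T]$, $j\in\mathbb Z$.

**Theorem B (a fixed set of modes when $d\ge1$).** There is an absolute constant $C_1$ with the following property. Let $u$ be a weak solution on $[0,\infty)$ or $(-\infty,0]$, and let $N<\infty$. Suppose that on each window there is $d\in[1,3]$ such that $u$ satisfies $(I_d)$ and $C_1K_d\le N$.

Let $v$ be any Leray–Hopf solution with the same force, and put $w=u-v$. Then for almost every $s$ and all $t>s$,
$$\|w(t)\|_2^2\le e^{N^2T}\Big(e^{-N^2(t-s)/2}\|w(s)\|_2^2+N^2\int_s^te^{-N^2(t-\tau)/2}\|P_Nw(\tau)\|_2^2\,d\tau\Big).\tag{1}$$
Consequently:

1. If $\|P_Nw(t)\|_2\to0$ as $t\to\infty$, then $\|w(t)\|_2\to0$.
2. If $u,v$ are bounded in $L^2$ on $(-\infty,0]$ and $P_Nw=0$ there, then $u=v$ there.

Here the wavenumber is constant in time and depends on $u$ alone. The low modes need only agree asymptotically, and the convergence is strong in $L^2$. The number of modes is $O(\sup K_d^3)$, which is finite on the attractor by the energy inequality. The range $d\ge1$ contains the value $d\approx2.7$ quoted in [CD] for turbulent flows.

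**Theorem C (optimality).** There is an absolute constant $N_0$ such that, for every $d\in[1,3)$ and every integer $N\ge N_0$, some smooth steady force has two distinct smooth steady solutions $u,v$ with these properties:

* both satisfy $(I_d)$ and $K_d\le CN$;
* $P_Nu=P_Nv$.

So for $1\le d<3$, the bounds in Theorems A and B cannot be improved by more than an absolute factor. This applies to every definition of a determining wavenumber that is constant in time on steady states. Taking $3-d\le1/\log N$ shows that the factor $\log^{1/4}$ is necessary for a bound that is uniform as $d\to3$.

**Theorem D (the threshold $d=1$ is exact).** Let $0\le d<1$ and $\varepsilon>0$. There are a force with $\|f\|_{L^2(\mathbb R;H^{-1})}\le\varepsilon$ and a complete bounded Leray–Hopf solution $u$ with these properties:

* On every window, $u$ satisfies $(I_d)$ and $\kappa_d\le\varepsilon$.
* For every $N$ there is a complete bounded Leray–Hopf solution $v$ with force $f$ such that $P_Nv(t)=P_Nu(t)$ for all $t\in\mathbb R$, but $v(t)\ne u(t)$ for some $t<0$.

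Thus the pullback attractor need not have finitely many determining modes.

**Remark on $d=3$.** The bound stated in the arXiv version of [CP] has no logarithm at $d=3$. It cannot hold there with an absolute constant. Consider the steady solution
$$u=4^n\sum_{q=0}^{n-1}2^{-q}(\cos2^qx_3,\ \sin2^qx_3,\ 0),\qquad f=-\Delta u.$$
Every $|u_q|$ is constant, so $d=3$ in the senses of both [CD] and [CP]. Also $\kappa_3=2^nn^{1/4}$. The wavenumber $2^Q$ of [CP] satisfies, by its definition,
$$4^Q\gtrsim\|\nabla u_{\le Q}\|_\infty=4^n\min\{Q+1,n\}.$$
This forces $2^Q\gtrsim2^nn^{1/2}=n^{1/4}\kappa_3$.

**Scope.** I do not prove that Theorem A is optimal for $d<1$. The forces in Theorem C act at small scales. The force in Theorem D depends on time and is not smooth, so that theorem does not settle the autonomous problem.

## 2. Averaged estimates

**Lemma 1.** Assume $(I_d)$, and choose $Q$ with $K_d\le2^Q<2K_d$. Then, for $0\le s\le d$,
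$$\langle\|\nabla u_{\le Q}\|_\infty^2\rangle\lesssim K_d^4,\qquad\Big\langle\sum_{q>Q}2^{q(s-1)}\|u_q\|_\infty^2\Big\rangle\lesssim K_d^{s+1}.$$

*Proof.* Let $m=\min\{(3-d)^{-1},\log(2+\kappa_d)\}$. Then $m\ge\frac13$ and $m^{3-d}\lesssim1$. Hence
$$m\langle E_d\rangle\lesssim m\kappa_d^{d+1}=m^{(3-d)/4}(m^{1/4}\kappa_d)^{d+1}\lesssim K_d^{d+1}.$$
Since $Q+1\lesssim\log(2+\kappa_d)$, the Bernstein and Cauchy–Schwarz inequalities give
$$\|\nabla u_{\le Q}\|_\infty^2\lesssim E_d\sum_{q=0}^Q2^{q(3-d)}\lesssim m\,2^{Q(3-d)}E_d .$$
The sum over $q>Q$ is at most $2^{Q(s-d)}E_d$. Averaging proves both claims. ∎

We write $w^{[q]}=w-P_{2^{q-2}}w$. Summing a geometric series for each Fourier mode gives
$$\sum_{q\ge0}2^{2qs}\|w^{[q]}\|_2^2\lesssim\|w\|_{H^s}^2,\qquad s\in\{\tfrac12,1\}.\tag2$$
We also write $\mathcal B(a,w)=\operatorname{div}(a\otimes w+w\otimes a)$.

## 3. Proof of Theorem A

The use of a negative Sobolev norm comes from [CD]. We work at the endpoint $H^{-1/2}$, using square summability of the blocks.

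**Lemma 2.** Let $u,w\in H^1$ be divergence free, with $P_\lambda w=0$. Put $\psi=|\nabla|^{-1}w$. For every $Q\ge-1$,
$$|(\mathcal B(u,w),\psi)|\lesssim\Big[\lambda^{-2}\|\nabla u_{\le Q}\|_\infty+\lambda^{-1/2}\Big(\sum_{q>Q}2^{-q}\|u_q\|_\infty^2\Big)^{1/2}\Big]\|w\|_{H^{1/2}}^2 .$$

*Proof.* By density we may assume that $w$ is smooth.

*Low modes.* Put $a=u_{\le Q}$. First,
$$|(w\cdot\nabla a,\psi)|\le\|\nabla a\|_\infty\|w\|_2\|w\|_{H^{-1}}\le\lambda^{-2}\|\nabla a\|_\infty\|w\|_{H^{1/2}}^2.$$
Next, $(a\cdot\nabla w,\psi)=-(a\cdot\nabla\psi,|\nabla|\psi)$. Write $\delta_hg=g(\cdot+h)-g$. By Plancherel's theorem, there is $c_*>0$ such that
$$(g,|\nabla|\psi)=c_*\int_{\mathbb R^3}(\delta_hg,\delta_h\psi)\,|h|^{-4}dh .$$
We insert
$$\delta_h(a\cdot\nabla\psi)=a\cdot\nabla_x\delta_h\psi+\delta_ha\cdot\nabla_h\delta_h\psi .$$
The first term contributes zero after integration in $x$. In the second we integrate by parts in $h$, using $\operatorname{div}_h\delta_ha=0$. The boundary terms are $O(|h|)$ at zero and $O(|h|^{-2})$ at infinity. Therefore
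$$|(a\cdot\nabla\psi,|\nabla|\psi)|=2c_*\Big|\iint\frac{\delta_ha\cdot h}{|h|^6}|\delta_h\psi|^2\,dx\,dh\Big|\le2\|\nabla a\|_\infty\|\psi\|_{H^{1/2}}^2 .$$
Finally, $\|\psi\|_{H^{1/2}}^2\le\lambda^{-2}\|w\|_{H^{1/2}}^2$.

*High modes.* We have
$$(\mathcal B(u_q,w),\psi)=-\int(u_q\otimes w+w\otimes u_q):\nabla\psi.$$
The frequencies of $u_q$ are at least $\frac342^q$. The integral therefore vanishes if both $w$ and $\psi$ are replaced by their projections under $P_{2^{q-2}}$. It follows that
$$|(\mathcal B(u_q,w),\psi)|\lesssim\|u_q\|_\infty\|w\|_2\|w^{[q]}\|_2 .$$
Sum over $q>Q$, using Cauchy–Schwarz, (2) and $\|w\|_2\le\lambda^{-1/2}\|w\|_{H^{1/2}}$. ∎

The difference $w=u-v$ solves
$$\partial_tw-\Delta w+\tfrac12\mathbb P\big(\mathcal B(u,w)+\mathcal B(v,w)\big)=0 .$$
Locally in time, $u\otimes w$ and $v\otimes w$ lie in $L^2L^{3/2}\subset L^2H^{-1/2}$. Thus $\partial_tw\in L^2H^{-3/2}$, while $w\in L^2H^{1/2}$. By the Lions–Magenes lemma, $\|w\|_{H^{-1/2}}^2$ is absolutely continuous, and we may test the equation with $|\nabla|^{-1}w$.

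For almost every $t$, the number $\lambda(t)$ is finite. At such a time, choose $Q$ so that the expression minimized in $\Lambda(u(t))$ is at most $\lambda(t)/C_0$. Lemma 2 gives
$$|(\mathcal B(u,w),\psi)|\le C(C_0^{-2}+C_0^{-1/2})\|w\|_{H^{1/2}}^2\le\tfrac12\|w\|_{H^{1/2}}^2$$
once $C_0$ is large. The same holds for $v$, with its own $Q$. Hence
$$\frac d{dt}\|w\|_{H^{-1/2}}^2\le-\|w\|_{H^{1/2}}^2\le-\lambda^2\|w\|_{H^{-1/2}}^2 .$$
Apply Gronwall's lemma with $\min\{\lambda,j\}$ in place of $\lambda$, and let $j\to\infty$. This proves the decay estimate. Since $\lambda\ge1$, letting $s\to-\infty$ proves uniqueness. The bound on $\langle\Lambda(u)\rangle$ follows from Lemma 1 with $s=0$ and Jensen's inequality. ∎

## 4. Proof of Theorem B

The hypothesis gives $E_1(u)\in L^1_{\rm loc}$ in time. This places $u$ in the class $L^2BMO$, for which Kozono and Taniuchi [KT] proved weak–strong uniqueness. We prove directly the quantitative estimate that we need.

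**A trilinear estimate.** Put $b(g,h,a)=\int(g\cdot\nabla h)\cdot a$. For $g,h\in H^1$ with $\operatorname{div}g=0$, and for $Q\ge-1$, we claim that
$$\sum_{q>Q}|b(g,h,u_q)|\lesssim\Big(\sum_{q>Q}\|u_q\|_\infty^2\Big)^{1/2}\|g\|_2\|\nabla h\|_2 .\tag3$$
Let $\tilde g_q$ be the projection of $g$ onto $2^{q-1}\le|k|\le2^{q+2}$. Frequency supports and integration by parts give
$$b(g,h,u_q)=b(\tilde g_q,P_{2^{q-2}}h,u_q)-b(g,u_q,h^{[q]}).$$
Consequently
$$|b(g,h,u_q)|\lesssim\|u_q\|_\infty\big(\|\tilde g_q\|_2\|\nabla h\|_2+\|g\|_2\,2^q\|h^{[q]}\|_2\big).$$
Now (3) follows from Cauchy–Schwarz and (2).

**The relative energy inequality.** The Fourier coefficients of weak solutions are absolutely continuous. Hence
$$\frac d{dt}(u_{\le n},v)=-2(\nabla u_{\le n},\nabla v)+(f,u_{\le n}+v_{\le n})-b(v,v,u_{\le n})+b(u,v_{\le n},u).$$
By (3), the last two terms are bounded, uniformly in $n$, by the locally integrable function
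$$CE_1(u)^{1/2}(\|u\|_2+\|v\|_2)\|\nabla v\|_2.$$
They converge at every time at which $u,v\in H^1$. Dominated convergence and $b(w,u,u)=0$ show that $(u,v)$ is absolutely continuous, with
$$\frac d{dt}(u,v)=-2(\nabla u,\nabla v)+(f,u+v)-b(w,w,u).$$
Taking $v=u$ gives the energy equality for $u$. Combining these two identities with the energy inequality for $v$, we obtain
$$\|w(t)\|_2^2+2\int_s^t\|\nabla w\|_2^2\le\|w(s)\|_2^2+2\int_s^tb(w,w,u)\tag4$$
for almost every $s$ and all $t>s$.

**Conclusion.** On each window choose $Q$ as in Lemma 1. We have $b(w,w,u_{\le Q})=-b(w,u_{\le Q},w)$. Together with (3) and Young's inequality, this gives
$$2|b(w,w,u)|\le\|\nabla w\|_2^2+\gamma\|w\|_2^2,\qquad\gamma=2\|\nabla u_{\le Q}\|_\infty+C\sum_{q>Q}\|u_q\|_\infty^2 .$$
Since $d\ge1$, Lemma 1 applies with $s=1$. It yields $\langle\gamma\rangle\le CK_d^2\le N^2/2$ if $C_1$ is large. Therefore
$$\int_\tau^t(\gamma-N^2)\le N^2T-\tfrac12N^2(t-\tau),\qquad\tau<t.\tag5$$

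Let $y=\|w\|_2^2$. We have $\|\nabla w\|_2^2\ge N^2y-N^2\|P_Nw\|_2^2$. Thus (4) implies, in distributions,
$$y'\le(\gamma-N^2)y+N^2\|P_Nw\|_2^2 .$$
In particular, $y$ agrees almost everywhere with a function of locally bounded variation, so we may use an integrating factor. With (5), this proves (1) for almost every $s$ and almost every $t>s$. Weak lower semicontinuity of the norm extends it to all $t>s$. The two consequences follow by letting $t\to\infty$ or $s\to-\infty$. ∎

## 5. Proof of Theorem C

We use a classical observation, associated with Yudovich's work on steady non-uniqueness. Suppose that smooth divergence-free fields $Y,w$ satisfy
$$-\Delta w+\mathbb P\mathcal B(Y,w)=0.\tag6$$
Then, for each $\delta$, both fields $Y\pm\delta w$ are steady solutions with force
$$f=-\Delta Y+\operatorname{div}(Y\otimes Y+\delta^2w\otimes w).$$

We will solve (6) with $w$ supported on the modes $k_3=\pm N$. The mechanism is the centrifugal instability of Rayleigh and Taylor. To gain the logarithm, we spread both the rotation and the shear of a vortex over $n$ dyadic scales. Throughout, $n\ge n_0$, where $n_0$ is a large absolute constant.

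### Step 1. Reduction to a nearly self-adjoint operator

Write $x=(y,x_3)$. Identify $W\in L^2(\mathbb R^2;\mathbb R^3)$ with the field
$$w=(W_1\cos x_3,\ W_2\cos x_3,\ W_3\sin x_3).$$
For a smooth, horizontal, divergence-free field $U(y)$, the operator
$$S_Uw=-(-\Delta)^{-1}\mathbb P\mathcal B(U,w)$$
preserves this form. We have $S_UW=G*(U\otimes W)$ for a real tensor kernel $G$. The entries of $\hat G$ are polynomials of degree at most three divided by $(1+|\xi|^2)^2$. Thus $G$ consists of derivatives of a Bessel kernel, and
$$|\hat G(\xi)|\lesssim(1+|\xi|)^{-1},\qquad G\in L^1,\qquad|G(y)|\lesssim e^{-|y|/2}\quad(|y|\ge1).\tag7$$

Take $U=V(r)e_\theta$ with compact support, and put $\Omega=V/r$ and $\zeta=V'+V/r$. Then $S_U$ is compact and commutes with rotations about the axis. Its generalized eigenvectors with nonzero eigenvalue are divergence free and lie in every $H^m$. We call an eigenvalue *axisymmetric* if it is an eigenvalue of the restriction to rotation-invariant fields. All multiplicities are algebraic.

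A divergence-free axisymmetric field is determined by its horizontal part $(W_1,W_2)=a_1(r)e_r+a_2(r)e_\theta$. For such a field,
$$\mathcal B(U,w)=(-2\Omega a_2\,e_r+\zeta a_1\,e_\theta)\cos x_3 .$$
Let $A\ge1$ be the self-adjoint operator on $L^2(r\,dr)$ induced by $1-\Delta_y$ on fields $a(r)e_r$, or equivalently on fields $a(r)e_\theta$. Its form is
$$(Aa,a)=\int_0^\infty\big(a'^2+a^2+r^{-2}a^2\big)\,r\,dr.$$

The projection $\mathbb P$ fixes $ae_\theta\cos x_3$. Since $ae_r$ is a horizontal gradient, the horizontal part of $\mathbb P(ae_r\cos x_3)$ is $(A^{-1}a)e_r\cos x_3$. Hence $S_U$ acts by
$$(a_1,a_2)\mapsto(2A^{-2}\Omega a_2,\ -A^{-1}\zeta a_1).$$
This block operator is conjugate to its negative, and its square is block diagonal. Recall also that products $XY$ and $YX$ have the same nonzero eigenvalues, with multiplicities. It follows that the multiplicity of $\mu\ne0$ as an axisymmetric eigenvalue equals that of $\mu^2$ as an eigenvalue of
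$$B=-2A^{-1/2}\Omega A^{-1}\zeta A^{-3/2}.$$

We have $[\Omega,A^{-1}]=A^{-1}[A,\Omega]A^{-1}$ and
$$([A,\Omega]a,\tilde a)=\int\Omega'(a\tilde a'-a'\tilde a)\,r\,dr.$$
Therefore
$$\|B-A^{-3/2}gA^{-3/2}\|\le4\|\Omega'\|_\infty\|\zeta\|_\infty,\qquad g:=-2\Omega\zeta.\tag8$$

### Step 2. A vortex with a simple real eigenvalue

Let $\ell=4^n$, $R=\ell^{12}$ and $J=[R-\ell,R+\ell]$. Define
$$V_0(r)=\frac1n\sum_{j=1}^n\Big[r\,\chi\Big(\frac r{2^jR}\Big)-4(r-R)\,\chi\Big(\frac{r-R}{2^{n+j}}\Big)\Big].$$
The associated functions $\Omega_0,\zeta_0,g_0$ are bounded by an absolute constant. They also have the following properties.

* $\Omega_0=1$ for $r\le R/2$, and $\Omega_0=1+O(\ell/R)$ for $|r-R|\le2\ell$.
* For $|r-R|\le2^n$ we have $V_0'=-3$, so $g_0=4+O(\ell/R)$.
* Outside $J$ we have $g_0=-4\Omega_0^2-2r\Omega_0\Omega_0'\le C/n\le1$, because at most one cutoff has nonzero derivative at any given $r$.

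The largest eigenvalue of the compact self-adjoint operator $H_0=A^{-3/2}g_0A^{-3/2}$ is
$$\beta_0=\max\Big\{\int g_0a^2\,r\,dr:\ \|A^{3/2}a\|=1\Big\}.$$
The function $a=\chi((r-R)/2^n)$ satisfies $\|A^{3/2}a\|/\|a\|\to1$ as $n\to\infty$. Hence $3\le\beta_0\le C$.

A maximizer $a_0$ has $\|a_0\|\le1$, so $3\le1+C\int_Ja_0^2\,r\,dr$. Thus there is $r_1\in J$ with
$$r_1a_0(r_1)^2\ge c/\ell.\tag9$$

We now open a spectral gap by adding a small step at $r_1$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Our final profile is
$$V(r)=V_0(r)-\ell^{-9}\,\Theta\big(\ell^4(r-r_1)\big)\,\chi\big(r/(2R)\big).$$
For this profile, $|\Omega|+|\zeta|\lesssim1$. Also $\Omega'=(\zeta-2\Omega)/r$ vanishes for $r\le R/2$, so $|\Omega'|\lesssim1/R$. Moreover,
$$g=g_0+2\ell^{-9}\vartheta+O(\ell^{-11}),\qquad\vartheta(r)=\ell^4\Theta'\big(\ell^4(r-r_1)\big).$$

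The function $\vartheta$ is a probability density supported within $\ell^{-4}$ of $r_1$. The $H^1(1,\infty)$ norm of $\sqrt r\,a$ is at most $C\|A^{1/2}a\|$. Hence the $C^{1/2}$ norm of $ra^2$ on $(1,\infty)$ is at most $C\|A^{1/2}a\|^2$, and
$$\Big|\int\vartheta a^2\,r\,dr-r_1a(r_1)^2\Big|\lesssim\ell^{-2}\|A^{3/2}a\|^2 .$$
Let $H_1$ be the self-adjoint operator whose quadratic form at $A^{3/2}a$ is
$$\int g_0a^2\,r\,dr+2\ell^{-9}r_1a(r_1)^2 .$$
The preceding estimates and (8) give $\|B-H_1\|\lesssim\ell^{-11}$.

The difference $H_1-H_0$ is nonnegative and has rank one. By (9) and the min–max principle, $H_1$ has one simple eigenvalue at or above $\beta_0+c\ell^{-10}$, and the rest of its spectrum lies in $(-\infty,\beta_0]$. This gap is much larger than $\|B-H_1\|$. So $B$ has exactly one eigenvalue near the top eigenvalue of $H_1$. It is simple, and it is real because $B$ is real.

We conclude that *$S_U$ has a simple axisymmetric eigenvalue $\mu\in[\frac32,C]$, at distance at least $c\ell^{-10}$ from all other axisymmetric eigenvalues.*

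### Step 3. Transfer to a torus

We use three published inequalities for the Schatten class $\mathfrak S_4$.

* Kato–Seiler–Simon [S, Ch. 4]: $\|h_1(-i\nabla)h_2(y)\|_{\mathfrak S_4}\lesssim\|h_1\|_{L^4(\mathbb R^2)}\|h_2\|_{L^4(\mathbb R^2)}$.
* Weyl [S, Ch. 1]: the eigenvalues of $S\in\mathfrak S_4$ satisfy $\sum|\mu_j|^4\le\|S\|_{\mathfrak S_4}^4$.
* Bandtlow [B]: if $z$ is at distance $\sigma>0$ from the spectrum of $S\in\mathfrak S_4$, then
$$\|(z-S)^{-1}\|\le\sigma^{-1}\exp\big(C+C\sigma^{-4}\|S\|_{\mathfrak S_4}^4\big).$$

The field $U$ is supported in the disc $\mathcal O$ of radius $2^nR=2^{25n}$. Let $S$ be the compression of $S_U$ to $L^2(\mathcal O)$. Since $S_U=S_U1_{\mathcal O}$, compression preserves the nonzero eigenvalues and their multiplicities, also within the axisymmetric class.

By (7), $\|S\|_{\mathfrak S_4}\le2^{Cn}$. So $S$ has at most $2^{Cn}$ eigenvalues of modulus at least one. By the pigeonhole principle, there is a circle $\Gamma$ centred at $\mu$, of radius less than $\frac14$, such that

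* $\Gamma$ encloses no other axisymmetric eigenvalue;
* $\Gamma$ is at distance at least $2^{-Cn}$ from the spectrum of $S$.

On $\Gamma$, the resolvent of $S$ has norm at most $\exp(2^{Cn})$.

The Riesz projection for $\Gamma$ is real and commutes with rotations. Its range is a finite-dimensional real representation of $SO(2)$ whose fixed subspace has dimension one. Every nontrivial irreducible real representation of $SO(2)$ has dimension two. Hence the projection has *odd* rank.

Let $N\ge2^{C_2n}$ be an integer, where $C_2\ge51$ is a large absolute constant. Let $U^{\rm per}$ be the $2\pi N$-periodization of $U$. On $2\pi N$-periodic fields, $S_{U^{\rm per}}$ is given by the periodization of $G$. By (7), its compression to $L^2(\mathcal O)$ differs from $S$ in norm by at most $2^{Cn}e^{-N}$. For large $C_2$, this is less than half the reciprocal of the resolvent bound. So $S_{U^{\rm per}}$ has no spectrum on $\Gamma$ and an odd number of eigenvalues inside it.

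On this torus, $S_Z$ is compact and $\|S_Z\|\lesssim\|Z\|_\infty$. The count therefore remains odd after adding to $U^{\rm per}$ any smooth periodic horizontal divergence-free $Z(y)$ with $\|Z\|_\infty$ small enough. Non-real eigenvalues occur in conjugate pairs, so there is then a real eigenvalue $\mu'\ge1$.

Rescale, putting $\tilde U(x)=NU^{\rm per}(Ny)$ on $\mathbb T^3$. We have proved the following.

> For every smooth, mean-zero, horizontal, divergence-free $Z(y)$ on $\mathbb T^3$ with $\|Z\|_\infty$ small enough, there is $\mu'\ge1$ such that (6), with $Y=(\tilde U+Z)/\mu'$, has a smooth divergence-free solution $w\ne0$ supported on the modes $k_3=\pm N$.

### Step 4. The size of the solutions

Let $d\in[1,3)$ and $N\ge N_0:=2^{C_2n_0}$. Choose
$$n=\max\big\{n_0,\ \lfloor\min\{(3-d)^{-1},\,C_2^{-1}\log_2N\}\rfloor\big\}.$$
Then $N\ge2^{C_2n}$ and $n(3-d)\le2n_0$. We claim that, for an absolute constant $C_3$,
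$$E_d(\tilde U)+D(\tilde U)\le X:=C_3N^{d+1}/n.\tag{10}$$

Since $|\nabla U|\lesssim1$, we have $D(\tilde U)\lesssim2^{50n}N^2$. If $n=n_0$, this is acceptable because $d\ge1$. If $n>n_0$, then $d\ge2$ and $2^{50n}\le N/n$, so it is again acceptable.

To bound $E_d$, note that $nV_0e_\theta$ is a sum of $2n$ fields with distinct dyadic scales $\rho\le2^{25n}$. These scales are $\rho=2^jR$ and $\rho=2^{n+j}$. The field of scale $\rho$ has a compactly supported stream function of size $O(\rho^2)$ and second derivatives of size $O(\rho^{-1})$. Put $\lambda=2^q/N$. After rescaling, the $q$th block of this field is therefore bounded by
$$CN\lambda^{-1}\phi(\lambda\rho),\qquad\phi(t)=\min\{t^2,t^{-1}\}.$$
By Cauchy–Schwarz, $(\sum_\rho\phi(\lambda\rho))^2\lesssim\sum_\rho\phi(\lambda\rho)^{3/2}$. Since $0\le3-d\le2$, the contribution of $V_0$ to $E_d$ is at most
$$\frac{CN^{d+1}}{n^2}\sum_\rho\sum_\lambda\lambda^{d-3}\phi(\lambda\rho)^{3/2}\lesssim\frac{N^{d+1}}{n^2}\sum_\rho\rho^{3-d}\lesssim\frac{N^{d+1}}n .$$

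The remaining field $(V-V_0)e_\theta$ has $C^2$ norm $O(\ell^{-1})$ and a stream function of size $O(R/\ell)$. Its rescaled blocks are bounded by $CN\ell^{-1}\min\{\lambda R,1,\lambda^{-2}\}$. It contributes at most $CN^{d+1}\ell^{-2}\log R\lesssim N^{d+1}/n$. This proves (10).

Now take
$$Z=\sqrt{50X}\;2^{-p}\sin(2^px_1)\,e_2 .$$
Then $D(Z)=25X$. Since $d<3$, both $\|Z\|_\infty$ and $E_d(Z)=50X\,2^{p(d-3)}$ tend to zero as $p\to\infty$. Fix an integer $p$ so large that Step 3 applies and $E_d(Z)\le X$. As $\sqrt{E_d}$ and $\sqrt D$ are norms,
$$E_d(\tilde U+Z)\le4X,\qquad16X\le D(\tilde U+Z)\le36X .$$

Let $Y,w$ be given by Step 3, and put $u=Y+\delta w$ and $v=Y-\delta w$. For small $\delta>0$, both fields satisfy $E_d<D\le37X$, and hence $(I_d)$. They are distinct steady solutions with the same force, and $P_Nu=P_Nv$. Finally,
$$\kappa_d\lesssim Nn^{-1/(d+1)}\le Nn^{-1/4},\qquad\min\{(3-d)^{-1},\log(2+\kappa_d)\}\lesssim n.$$
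Thus $K_d\lesssim N$. ∎

## 6. Proof of Theorem D

We use the following result of Albritton, Brué and Colombo [ABC, Theorem 1.1 and the description following it].

> There is a nonzero divergence-free $\bar U\in C_c^\infty(B_1)$ with the following property. Put $\bar u=t^{-1/2}\bar U(x/\sqrt t)$ and $\bar f=\partial_t\bar u-\Delta\bar u+\bar u\cdot\nabla\bar u$. For some $T_0>0$, there is a suitable Leray–Hopf solution $\bar v\ne\bar u$ on $\mathbb T^3\times(0,T_0)$ with force $\bar f$ and zero initial datum.

The solution $\bar v$ satisfies the energy inequality from time $0$ and, by suitability, from almost every time. It differs from $\bar u$ at arbitrarily small times. Otherwise weak–strong uniqueness would give $\bar v=\bar u$, because $\bar u$ is smooth for $t>0$.

**One burst.** For small $\tau>0$ and for $t>0$, put
$$u^\tau=\chi(t/\tau)\bar u,\qquad f^\tau=\partial_tu^\tau-\Delta u^\tau+u^\tau\cdot\nabla u^\tau .$$
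Extend both by zero to $t\le0$. Both have zero mean and are supported in $|x|^2\le t\le\tau$. We have $|f^\tau|\lesssim t^{-3/2}$, so
$$\|f^\tau\|_{H^{-1}}^2\lesssim\|f^\tau\|_{6/5}^2\lesssim t^{-1/2}.$$
Also $\|u^\tau_q\|_\infty\lesssim\min\{8^qt,\,2^{-q}t^{-1}\}$, which gives $E_d(u^\tau)\lesssim t^{-(d+1)/2}$. Hence
$$\sup_t\|u^\tau\|_2^2+\int\|f^\tau\|_{H^{-1}}^2dt\lesssim\tau^{1/2},\qquad\int D(u^\tau)\,dt\simeq\tau^{1/2},\qquad\int E_d(u^\tau)\,dt\lesssim\frac{\tau^{(1-d)/2}}{1-d}.$$
The field $u^\tau$ is continuous in $L^2$ and satisfies the energy equality.

**A sequence of bursts.** For $j\ge j_0$, let $n_j=2^j$, $\tau_j=n_j^{2(d-3)}$ and $t_j=-T/2-2^{-j}$. Define
$$u^{(j)}(x,t)=n_ju^{\tau_j}\big(n_jx,n_j^2(t-t_j)\big),\qquad f^{(j)}(x,t)=n_j^3f^{\tau_j}\big(n_jx,n_j^2(t-t_j)\big).$$
For large $j_0$, these are supported in time in $[t_j,t_{j+1}]\subset(-T,0)$. Scaling gives
$$\sup_t\|u^{(j)}\|_2^2+\int\|f^{(j)}\|_{H^{-1}}^2dt\lesssim n_j^{d-1},\qquad\int D(u^{(j)})\,dt\simeq n_j^{d-1},$$
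$$\int E_d(u^{(j)})\,dt\lesssim n_j^{d-1}\,\frac{n_j^{-(3-d)(1-d)}}{1-d}.$$

Since $d<1$, the series $\sum n_j^{d-1}$ converges. Thus $u=\sum_{j\ge j_0}u^{(j)}$ is a complete bounded solution with force $f=\sum_{j\ge j_0}f^{(j)}$, and it satisfies the energy equality.

For large $j_0$, every burst has $\int E_d\le\int D$. So $u$ satisfies $(I_d)$ on $[-T,0]$. Increasing $j_0$ gives $\kappa_d\le\varepsilon$ on this window and $\|f\|_{L^2H^{-1}}\le\varepsilon$. On all other windows, $u=0$.

**The second solution.** Given $N$, choose $j\ge j_0$ with $n_j\ge N$. Choose $\sigma\in(0,\tau_j/2)$ with $\bar v(\sigma)\ne\bar u(\sigma)$, and put $t_*=t_j+\sigma/n_j^2<0$. Define $v$ in three pieces.

* For $t\le t_j$, let $v=u$. Note that $u(t_j)=0$.
* For $t_j\le t\le t_*$, let $v=n_j\bar v(n_jx,n_j^2(t-t_j))$.
* For $t\ge t_*$, let $v$ be a Leray solution with datum $v(t_*)$ and force $f$ that is $2\pi/n_j$-periodic in each variable.

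The last piece exists by Leray's theorem on the smaller torus. Indeed, $n_j$ divides $n_i$ for all $i\ge j$, so the force has period $2\pi/n_j$ after time $t_j$.

The energy inequality holds from both junction times. Hence $v$ is a complete bounded Leray–Hopf solution with force $f$. For $t\ge t_j$, both $u$ and $v$ have zero mean and period $2\pi/n_j$, so $P_Nu=P_Nv=0$. For $t\le t_j$, they are equal. Thus $P_Nu=P_Nv$ at all times, while $u(t_*)\ne v(t_*)$. ∎

## References

[ABC] D. Albritton, E. Brué, M. Colombo, *Gluing non-unique Navier–Stokes solutions*, Ann. PDE 9 (2023); arXiv:2209.03530.

[B] O. F. Bandtlow, *Estimates for norms of resolvents and an application to the perturbation of spectra*, Math. Nachr. 267 (2004), 3–11.

[BP] A. Biswas, R. Price, *Continuous data assimilation for the three dimensional Navier–Stokes equations*, arXiv:2003.01329.

[CD] A. Cheskidov, M. Dai, *Kolmogorov's dissipation number and the number of degrees of freedom for the 3D Navier–Stokes equations*, arXiv:1510.00379.

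[CD2] A. Cheskidov, M. Dai, *The number of degrees of freedom for the 2D Navier–Stokes equation: a connection with Kraichnan's theory of turbulence*, arXiv:2112.11606.

[CDK] A. Cheskidov, M. Dai, L. Kavlie, *Determining modes for the 3D Navier–Stokes equations*, arXiv:1507.05908.

[CP] A. Cheskidov, Q. Peng, *An optimal upper bound on the determining wavenumber for 3D Navier–Stokes equations*, arXiv:2407.06474.

[CFMT] P. Constantin, C. Foias, O. Manley, R. Temam, *Determining modes and fractal dimension of turbulent flows*, J. Fluid Mech. 150 (1985), 427–440.

[FP] C. Foias, G. Prodi, *Sur le comportement global des solutions non-stationnaires des équations de Navier–Stokes en dimension 2*, Rend. Sem. Mat. Univ. Padova 39 (1967), 1–34.

[HT] M. Holst, E. S. Titi, *Determining projections and functionals for weak solutions of the Navier–Stokes equations*, Contemp. Math. 204 (1997), 125–138.

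[KT] H. Kozono, Y. Taniuchi, *Bilinear estimates in BMO and the Navier–Stokes equations*, Math. Z. 235 (2000), 173–194.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
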